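\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\im}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\EE}{\mathfrak{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Morita equivalence of Poisson manifolds\\ and\\ strong Morita equivalence of their quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

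\begin{document}
\maketitle

\begin{abstract}
We show that Morita equivalence of Poisson manifolds is carried by quantization to strong Morita equivalence of $C^*$-algebras. Suppose that two Poisson manifolds are related by a prequantizable equivalence bimodule. Then every strict quantization of infinite order of the first induces one of the second, by strongly Morita equivalent $C^*$-algebras, and the Rieffel correspondence of ideals has the correspondence of symplectic leaves as its classical limit. In equal dimensions, the $^*$-algebras generated by the two star products and their propagators are strongly Morita equivalent as well. As applications, we quantize free Hamiltonian quotients, Slodowy slices and gauge transformations to all orders in the operator norm.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper relates two notions of Morita equivalence: that of Xu for Poisson manifolds \cite{Xu91} and that of Rieffel for $C^*$-algebras \cite{Ri74}. The first was modelled on the second, with symplectic manifolds in the role of bimodules, and one expects quantization to turn one into the other. The question of quantizing Xu's bimodules is raised in \cite{Xu98}, and the preservation of Morita equivalence is part of Landsman's proposal that quantization should be a functor \cite{La02}.

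The evidence on the $C^*$-algebraic side comes from families in which the algebras are explicit, notably duals of Lie algebroids \cite{La00,Fe26} and constant structures on tori \cite{RS,TW}. On the formal side, Bursztyn and Waldmann \cite{BW} gave a theory of strong Morita equivalence covering both hermitian star products and $C^*$-algebras, and Morita equivalent star products were classified in \cite{BDW}. However, Morita equivalent star products always have isomorphic Poisson manifolds as classical limits. So the formal theory cannot account for Xu's equivalence, which relates, for instance, the plane to the sphere. What it lacks are the propagators $\exp(\im f/\hbar)$, which do exist in a $C^*$-algebra.

We therefore work with both kinds of algebras at once. A strict quantization of infinite order \cite{Ha} of a Poisson manifold $M$ consists of $C^*$-algebras $A_\hbar$ and quantization maps whose products are given, to all orders in the norm, by a hermitian star product. Weyl and Berezin--Toeplitz quantization are examples. Our main result, Theorem~\ref{thm:main}, starts from an \emph{arbitrary} such quantization of $M$ and a Morita equivalence
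\[
 M\longleftarrow S\longrightarrow N
\]
whose symplectic form satisfies an integrality condition. It produces a strict quantization of infinite order of $N$ by $C^*$-algebras strongly Morita equivalent to the $A_\hbar$. In the compact unital case these are full corners in matrix algebras over $A_\hbar$. Nothing is assumed about the singularities of the Poisson structures, and $M$ and $N$ may have different dimensions. When the dimensions agree, we also obtain a strong Morita equivalence in the sense of \cite{BW} between the two star product algebras enlarged by their propagators. The integrality condition cannot be omitted. We do not address the functoriality of the construction, which involves choices.

The idea is to regard $N$ as glued from open subsets of $M$ along Hamiltonian flows, and to glue copies of the given quantization along the corresponding propagators. For $M=\R^{2d}$ with its Weyl quantization, this is how symplectic manifolds are quantized by Karasev and Maslov \cite{KM} and Fedosov \cite{Fed}, see also \cite{NNP}; we follow their scheme. There, the cocycle condition is checked with Fourier integral operators. No such calculus is given in our setting, and the key step, Proposition~\ref{prop:loop}, computes the propagator of a closed Hamiltonian path from the axioms alone, Maslov correction included.

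Section~\ref{sec:asym} treats asymptotic representations of star products, their propagators, and a local Stone--von Neumann theorem. Section~\ref{sec:bimod} deals with symplectic bimodules and closed paths. The main theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:appl} contains applications.

\medskip
\noindent\textbf{Conventions:} Manifolds are Hausdorff, second countable and of constant dimension. The parameter $\hbar$ runs through a fixed sequence in $(0,1]$ decreasing to $0$, while $\lambda$ is a real formal parameter. We write $X_f=\{f,\cdot\}$, and $\omega(X_f,X_g)=\{f,g\}$ on a symplectic manifold. The compact operators on a separable infinite-dimensional Hilbert space are denoted by $\K$.

\section{Asymptotic representations of star products}
\label{sec:asym}

\subsection{Strict quantizations of infinite order}

Let $\star=\sum\lambda^rC_r$ be a hermitian star product on a Poisson manifold $M$, with bidifferential $C_r$. We normalize it by $C_1=\frac{\im}{2}\{\cdot,\cdot\}$, which can always be achieved by a real equivalence transformation. Then
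\begin{equation}\label{eq:pi1}
 \{f,g\}_\star:=\frac{1}{\im\lambda}[f,g]_\star=\{f,g\}+\lambda\,\pi_1(df,dg)+O(\lambda^2)
\end{equation}
for $f,g\in C^\infty(M)$, where $\pi_1$ is a real bivector field and a Poisson cocycle.

\begin{definition}\label{def:quant}
An \textbf{asymptotic representation} of $\star$ in $C^*$-algebras $A_\hbar$ is a family $Q$ of continuous linear $^*$-preserving maps $Q_\hbar:C_c^\infty(M)\to A_\hbar$ such that $\|Q_\hbar(f)\|=O(1)$ and
\[
 \Big\|Q_\hbar(f)Q_\hbar(g)-\sum_{r<k}\hbar^rQ_\hbar(C_r(f,g))\Big\|=O(\hbar^k)
\]
for all $f$, $g$, $k$. It is a \textbf{strict quantization of infinite order} of $M$ if moreover $\|Q_\hbar(f)\|\to\|f\|_\infty$ for all $f$.
\end{definition}

In the latter case the $A_\hbar$ and $A_0=C_0(M)$ form a continuous field, and we recover the notion of \cite{Ha}, for continuous quantization maps on $C_c^\infty(M)$ and a differential star product. By the Banach--Steinhaus theorem, each of the above estimates is controlled by some $C^d$-norm of $f$ and $g$ when their supports lie in a given compact set. In particular, the estimates are uniform over compact smooth families.

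A family of norm $O(\hbar^\infty)$ is \textbf{negligible}, and we write $a\approx b$ if $a-b$ is negligible. Formal series $f=\sum\lambda^rf_r$ of smooth functions are called \textbf{symbols}; the support of $f$ is the closure of $\bigcup\supp f_r$. For compactly supported $f$ we put $Q(f)=\sum_{r\le r(\hbar)}\hbar^rQ_\hbar(f_r)$, where $r(\hbar)\to\infty$ sufficiently slowly. This is well defined up to negligible terms, and $Q(f)Q(g)\approx Q(f\star g)$. Since $r(\hbar)$ depends on $f$, we need the following lemma to produce linear maps.

\begin{lemma}\label{lem:sum}
Let $N$ be a manifold and let $T_r:C^\infty(N)\to C^\infty(M)$, $r\ge0$, be continuous linear maps. Suppose that all $T_rg$ are supported in one compact set and depend only on the germ of $g$ along one compact set $K$. Then there are continuous linear maps $Q'_\hbar:C^\infty(N)\to A_\hbar$, depending only on $g$ in a prescribed neighbourhood of $K$, with $Q'(g)\approx Q(\sum\lambda^rT_rg)$ for all $g$.
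\end{lemma}

\begin{proof}
Using cut-off functions, we may assume that $N$ is a Euclidean space and that $g$ is supported in a fixed ball. Let $\Pi_\epsilon$ be a smooth Fourier cut-off at frequency $1/\epsilon$. For small $\delta_r>0$ we have $\|Q_\hbar(T_r\Pi_{\hbar^{\delta_r}}g)\|\le c_r\hbar^{-1}\|g\|_\infty$, while $g-\Pi_{\hbar^{\delta_r}}g=O(\hbar^\infty)$ in every $C^d$-norm. Choose $r(\hbar)\to\infty$ with $\sum_{r\le r(\hbar)}c_r=O(\hbar^{-1})$, and set
$Q'_\hbar(g)=\sum_{r\le r(\hbar)}\hbar^rQ_\hbar(T_r\Pi_{\hbar^{\delta_r}}g)$. The terms with $r\ge k$ contribute $O(\hbar^{k-2})$.
\end{proof}

It therefore suffices to define new asymptotic representations by such formulas up to negligible terms; passing to the $^*$-preserving part is a further negligible change. The lemma also allows us to absorb an equivalence transformation into $Q$, and we use it tacitly to normalize the star products that we construct.

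Let $J=(J_\hbar)$ be a family of closed ideals of the $A_\hbar$. Then $f\mapsto\limsup_\hbar\|Q_\hbar(f)+J_\hbar\|$ is a $C^*$-seminorm on $C_c^\infty(M)$. So there is a unique closed set $Z(J)\subseteq M$, the \textbf{zero set} of $J$, with
\begin{equation}\label{eq:zero}
 \limsup_{\hbar\to0}\|Q_\hbar(f)+J_\hbar\|=\sup_{Z(J)}|f|.
\end{equation}
Note that $Q$ is strict if and only if $Z(J)=M$ whenever $J_\hbar=0$ for infinitely many $\hbar$.

\begin{example}[Stabilization]\label{ex:stab}
The Weyl quantization $\Op$ is a strict quantization of infinite order of $\R^{2m}$, with values in $\K$. By the uniform estimates and the nuclearity of spaces of test functions, $Q\otimes\Op$ extends to an asymptotic representation of the product star product on $M\times\R^{2m}$ in $A_\hbar\otimes\K$. Evaluating \eqref{eq:zero} on products of functions gives $Z(J\otimes\K)=Z(J)\times\R^{2m}$.
\end{example}

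\begin{remark}\label{rem:dense}
It is often required that the range of $Q_\hbar$ generate $A_\hbar$ \cite{Ri98}. For separable $A_\hbar$ and $\dim M>0$, this can be arranged by a negligible change. Indeed, let $Q$ be bounded by the $C^d$-norm on a coordinate ball. Take real $f_k$ with disjoint supports in this ball, with $\|f_k\|_{C^d}\le4^{-k}$ and $\partial_1^{d+1}f_k(x_k)=1$, and add $\eu^{-1/\hbar}\sum_k2^{-k}\partial_1^{d+1}f(x_k)\,a_k$ to $Q_\hbar(f)$, where every tail of $(a_k)$ is dense in the hermitian unit ball of $A_\hbar$. The range then becomes dense. For this reason we do not impose the requirement, and we compare quantizations through their zero sets and through the algebras $\FF(Q)$ below, neither of which is affected by negligible changes.
\end{remark}

\subsection{Propagators}

A \textbf{path} on $M$ is a smooth family $h=(h_t)_{t\in[0,1]}$ of real symbols supported in one compact set. We write $\varphi^h_t$ for the Hamiltonian flow of its classical limit. Solving $\partial_tf_t=-\{h_t,f_t\}_\star$ order by order gives $^*$-automorphisms $\alpha^h_t:f\mapsto f_t$ of $\star$. Each is a formal differential operator $\id+O(\lambda)$ followed by push-forward along $\varphi^h_t$. The \textbf{propagator} of $h$ is the unitary solution of
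\begin{equation}\label{eq:prop}
 \hbar\,\partial_tU^h_t=\im\,Q(h_t)U^h_t,\qquad U_0^h=1,
\end{equation}
in the unitization of $A_\hbar$. We omit the index $t$ when $t=1$. Reversal of paths, and concatenation after a reparametrization, correspond to adjoints and products of the $U^h$.

For $V\subseteq M$ open, we say that $a\approx b$ \textbf{over} $V$ if $aQ(f)\approx bQ(f)$ for all symbols $f$ with compact support in $V$. This is a local condition on $V$. In such a relation a factor $Q(u)$ makes sense for a symbol $u$ defined only on $V$, with $Q(u)Q(f)$ read as $Q(u\star f)$.

\begin{lemma}\label{lem:prop}
Let $Q$ be an asymptotic representation and $h$ a path.
\begin{enumerate}
\item $U_t^hQ(f)\approx Q(\alpha_t^hf)U_t^h$.
\item Up to negligible terms, $U^h_tQ(f)$ depends only on the germs of $h_s$ along $\varphi_s^h(\supp f)$, $s\le t$.
\item Suppose that $h_t=c_t+\lambda g_t$ on $V$, with $c_t\in\R$. Then $U^h\approx\eu^{\im c/\hbar}Q(u)$ over $V$, where $c=\int_0^1c_t\,dt$ and $u$ is a unitary symbol with classical limit $\exp(\im\int_0^1g_{t,0}\,dt)$.
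\item For a smooth family of paths $h^s$, $s\in[0,1]$, we have $U^{h^s}\approx U^g_sU^{h^0}$, where
\begin{equation}\label{eq:duhamel}
 g_s=\int_0^1\alpha^{h^s}_1(\alpha_t^{h^s})^{-1}\,\partial_sh^s_t\,dt.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $\hbar\,\partial_tY_t\approx\im Q(h_t)Y_t$ uniformly in $t$, then $Y_t\approx U^h_tY_0$, as one sees by differentiating $(U_t^h)^*Y_t$. Taking $Y_t=Q(\alpha_t^hf)U_t^h$ gives (1). The same $Y_t$ solves the equation for any path having the same germs, which gives (2). For (3), take $Y_t=\exp(\frac{\im}{\hbar}\int_0^tc_s\,ds)\,Q(u_t\star f)$, where $\partial_tu_t=\im g_t\star u_t$ with initial value $1$. Finally,
\[
 \hbar\,\partial_sU^{h^s}=\im\int_0^1U_1^{h^s}(U_t^{h^s})^*Q(\partial_sh_t^s)U_t^{h^s}\,dt\approx\im\,Q(g_s)U^{h^s}
\]
by (1), and (4) follows.
\end{proof}

By (1), zero sets are invariant under Hamiltonian flows, so they are unions of symplectic leaves. By (2), $U_t^hQ(f)$ is defined for Hamiltonians without compact support, provided the flow exists on $\supp f$.

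\begin{definition}
We denote by $\FF(Q)$ the span of the elements $z\,U^hQ(f)$ in the algebra of bounded families modulo negligible ones. Here $z=z(\hbar)$ is a bounded scalar family, $h$ is a path, and $f$ is a compactly supported symbol.
\end{definition}

By Lemma~\ref{lem:prop}(1), $\FF(Q)$ is a $^*$-algebra over $\C[[\lambda]]$, with $\lambda$ acting as $\hbar$. It has local units of the form $Q(\chi)$, so it is non-degenerate and idempotent, as required in \cite{BW}. If $Q$ is strict, then $Q(f)\approx0$ implies $f=0$. In this case $\FF(Q)$ contains the star product algebra of compactly supported symbols.

\subsection{Removing a canonical pair}

Let $D\subseteq\R^2$ be an open disc centred at $0$, or the whole plane, with coordinates satisfying $\{\xi,\zeta_0\}=1$. Consider a hermitian star product on a product Poisson manifold $M_0\times D$. Integrating in $\zeta_0$ at each order, we find a real symbol $\zeta=\zeta_0+O(\lambda)$ with $\{\xi,\zeta\}_\star=1$. Put
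\begin{equation}\label{eq:osc}
 a=\tfrac{1}{\sqrt2}(\xi+\im\zeta),\qquad n=\bar a\star a=\tfrac12(\xi\star\xi+\zeta\star\zeta)-\tfrac\lambda2,
\end{equation}
so that $[a,\bar a]_\star=\lambda$. We write $U^n_t$, $t\in\R$, for the propagator of the time-independent Hamiltonian $n$.

\begin{proposition}\label{prop:svn}
Let $Q$ be an asymptotic representation of this star product in $A_\hbar$.
\begin{enumerate}
\item $U^n_{2\pi}\approx1$ over $M_0\times D$.
\item There are a hermitian star product on $M_0$ and an asymptotic representation $Q^\flat$ of it in the same $A_\hbar$, whose zero sets $Z^\flat$ satisfy $Z(J)=Z^\flat(J)\times D$ for all $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
We exchange $a$ with a genuine annihilation operator. Consider $\mathbf Q=Q\otimes\Op$ on $M_0\times D\times\R^2$, let $b$ be the complex linear coordinate on $\R^2$ with $[b,\bar b]_\star=\lambda$, and put $n'=\bar b\star b$. On compactly supported symbols, the propagators of $n$ and $n'$ for $\mathbf Q$ act as $U_t^n\otimes1$ and $1\otimes\exp(\im t\Op(n')/\hbar)$, by the uniqueness argument in Lemma~\ref{lem:prop}. The operator $\Op(n')$ has the simple eigenvalues $0,\hbar,2\hbar,\dots$

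The flow of $k=\bar ab+a\bar b$ preserves $M_0\times B$, where $B\subseteq\R^4$ is the ball with the same radius as $D$. There we have $\alpha_t^k(a)=a\cos t-\im b\sin t$ exactly, so $\alpha^k_{\pi/2}(n)=n'$. With $R=U^k_{\pi/2}$, Lemma~\ref{lem:prop} gives
\begin{equation}\label{eq:swap}
 R\,(U_t^n\otimes1)\approx\big(1\otimes\eu^{\im t\Op(n')/\hbar}\big)\,R\qquad\text{over }M_0\times B,
\end{equation}
uniformly for $t\in[0,2\pi]$. Let $\chi$ be a radial cut-off function on $\R^2$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For a given $f$ and sufficiently small $\supp\chi$, \eqref{eq:swap} shows that $(U_{2\pi}^n-1)Q(f)\otimes\Op(\chi)$ is negligible. Since $\|\Op(\chi)\|\to1$, this proves (1).

The derivations $\{\xi,\cdot\}_\star$ and $\{\zeta,\cdot\}_\star$ commute, and their classical limits are $\partial_{\zeta_0}$ and $-\partial_\xi$. By the Poincar\'e lemma on $D$, applied at each order, every symbol $g$ on $M_0\times\{0\}$ extends uniquely to a symbol $\hat g$ commuting with $\xi$ and $\zeta$. The map $g\mapsto\hat g$ is real and differential in each order. So the rule $\widehat{g\star g'}=\hat g\star\hat g'$ defines a hermitian star product on $M_0$. Set
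\[
 e=\frac1{2\pi}\int_0^{2\pi}U_t^n\,dt,\qquad Q^\flat(g)=e\,Q(\hat g\star\chi).
\]
By (1) we have $eU^n_t\approx e$ and $eQ(n)\approx0$ over $M_0\times D$. Since $n$ is invertible away from $M_0\times\{0\}$, it follows that $eQ(f)\approx0$ whenever $f$ vanishes near $M_0\times\{0\}$. In particular
\[
 Q^\flat(g)U_t^n\approx eQ(\hat g\star\alpha^n_{-t}\chi)\approx Q^\flat(g),
\]
and so $Q^\flat(g)e\approx Q^\flat(g)$. These relations give $Q^\flat(g)Q^\flat(g')\approx Q^\flat(g\star g')$ and $Q^\flat(g)^*\approx Q^\flat(\bar g)$. By Lemma~\ref{lem:sum} and a partition of unity on $M_0$, we obtain an asymptotic representation.

Finally, let $e_0$ be the projection onto the kernel of $\Op(n')$. Averaging \eqref{eq:swap} over $t$ gives
\[
 R\,\big(Q^\flat(g)\otimes\Op(\chi)\big)\,R^*=Q(g\chi)\otimes e_0\Op(\chi)+O(\hbar).
\]
As $\|e_0\Op(\chi)\|\to1$, the norms of $Q^\flat(g)$ and $Q(g\chi)$ modulo $J_\hbar$ differ by $o(1)$. Since $Z(J)$ is a union of leaves, (2) follows.
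\end{proof}

\section{Symplectic bimodules}
\label{sec:bimod}

\subsection{Definition and prequantization}

Recall that a Poisson map $p$ is \textbf{complete} if the Hamiltonian flows of pull-backs of compactly supported, possibly time-dependent, functions exist for all times.

\begin{definition}\label{def:bimod}
A \textbf{symplectic bimodule} from $M$ to $N$ is a symplectic manifold $(S,\omega)$ with a complete Poisson submersion $p:S\to M$ and a surjective anti-Poisson submersion $q:S\to N$, such that $\ker dq=(\ker dp)^\omega$ and the fibres of $q$ are connected and simply connected. It is an \textbf{equivalence bimodule} if, in addition, $q$ is complete and $p$ is surjective with connected and simply connected fibres. In that case $M$ and $N$ are \textbf{Morita equivalent} \cite{Xu91}.
\end{definition}

For a symbol $f$ on $M$ we also write $X_f$ for the Hamiltonian vector field of $p^*f_0$. These fields span $\ker dq$. A path $h$ on $M$ thus has a flow $\Phi^h_t$ on $S$, which covers $\varphi_t^h$ and preserves $q$.

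\begin{definition}\label{def:preq}
Let $\star$ be a hermitian star product on $M$, with $\pi_1$ as in \eqref{eq:pi1}. The bimodule $S$ is \textbf{prequantizable} for $\star$ if there is a closed real $2$-form $\eta$ on $S$ such that $\eta(X_f,X_g)=p^*\pi_1(df,dg)$ for all $f,g\in C^\infty(M)$ and
\begin{equation}\label{eq:integral}
 \frac1{2\pi}\Big[\frac\omega\hbar-\eta\Big]+\frac12c_1(S)\in H^2(S,\R)\quad\text{is integral for all }\hbar.
\end{equation}
\end{definition}

\begin{remark}\label{rem:preq}
If $C_2$ is symmetric, one may take $\eta=0$, and \eqref{eq:integral} is then the usual quantization condition with metaplectic correction \cite{KM,RR}.

If the fibres of $q$ have $H^2(\,\cdot\,,\R)=0$, the condition does not depend on $\star$. In this case every closed $2$-form along the fibres is the restriction of an exact form on $S$, since the fibrewise de Rham cohomology of a submersion with homologically $2$-connected fibres vanishes in degree two \cite{Cr}. So $\eta$ can be found in any prescribed cohomology class, and $S$ is prequantizable as soon as $[\omega]/2\pi\hbar$ is integral for all $\hbar$.
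\end{remark}

Suppose that $S$ is prequantizable, and let $\mathcal L\to S$ be the bundle of Lagrangian subspaces of $TS$. Choose a compatible almost complex structure and a unitary connection on $\det(TS)^{\otimes2}$. A Lagrangian subspace determines a unit vector in this line bundle, so the connection form pulls back to a real $1$-form $\vartheta$ on $\mathcal L$. Its integral over a loop in a fibre is $2\pi$ times the Maslov index, and $d\vartheta$ descends to a form on $S$ representing $\pm4\pi c_1(S)$. By \eqref{eq:integral}, there is a hermitian line bundle on $S$ with curvature $\im(\omega/\hbar-\eta-d\vartheta/4)$. Pull it back to $\mathcal L$ and add $\im\vartheta/4$ to the connection. The resulting bundle $(L_\hbar,\nabla)$ has curvature $\im(\omega/\hbar-\eta)$, and its holonomy around a loop of Maslov index $2\mu$ in a fibre is $(-1)^\mu$.

The fields $X_f$ lift naturally to $\mathcal L$. For a real symbol $f=f_0+\lambda f_1+\cdots$, consider the Kostant operator
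\begin{equation}\label{eq:kostant}
 D_f=-\nabla_{X_f}+\im\,p^*(f_0/\hbar+f_1)
\end{equation}
on sections of $L_\hbar$. The curvature formula and the condition on $\eta$ give
\[
 [D_f,D_g]=\nabla_{X_{\{f_0,g_0\}}}-\im\,p^*\big(\{f_0,g_0\}/\hbar+\{f_0,g_1\}+\{f_1,g_0\}+\pi_1(df_0,dg_0)\big)=-D_{\{f,g\}_\star}.
\]
This is the relation that the elements $\im Q(f)/\hbar$ satisfy up to negligible terms. For a path $h$, the equation $\partial_t\widehat U^h_t=D_{h_t}\widehat U^h_t$ defines unitary automorphisms $\widehat U_t^h$ of $L_\hbar$ covering $\Phi_t^h$. The computations in Lemma~\ref{lem:prop}(1) and (4) apply to them without error terms. In particular,
\begin{equation}\label{eq:classduh}
 \widehat U^{h^s}=\widehat U^g_s\,\widehat U^{h^0},\qquad\Phi^{h^s}=\Phi_s^g\,\Phi^{h^0},
\end{equation}
with the same $g$ as in \eqref{eq:duhamel}.

\subsection{Lagrangian bisections}

For the rest of this section we assume that $\dim M=\dim N$. A \textbf{bisection} is a local section $\sigma$ of $q$ with Lagrangian image such that $p\sigma$ is an open embedding. The functions $p^*f-q^*(f\circ p\sigma)$ vanish on the image of $\sigma$, hence so do their brackets. This means that $p\sigma$ is a Poisson map.

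Fix $y\in N$. Let $\mathcal B_y$ be the space of pairs $(x,\ell)$, where $x\in q^{-1}(y)$ and $\ell\subset T_xS$ is a Lagrangian complement to $\ker dq$. Such an $\ell$ is also complementary to $\ker dp$, so every Lagrangian germ tangent to it is the image of a germ of a bisection at $y$.

If the Poisson structure does not vanish at $m=p(x)$, then by Weinstein's splitting theorem \cite{We} a neighbourhood of $m$ has the form $M_0\times D$, with $m\in M_0\times\{0\}$. The functions $p^*\xi$ and $p^*\zeta_0$ are part of a Darboux chart at $x$. So the flow of $\frac12(\xi^2+\zeta_0^2)$ is, near $x$, a $2\pi$-periodic rotation fixing $x$. It moves $(x,\ell)$ along a loop in $\mathcal B_y$ of Maslov index $\pm2$, which we call the \textbf{rotation loop}.

\begin{lemma}\label{lem:By}
The space $\mathcal B_y$ is non-empty and connected. Its fundamental group at $(x,\ell)$ is generated by the rotation loop, and is trivial if the Poisson structure vanishes at $p(x)$.
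\end{lemma}

\begin{proof}
The flows $\Phi^h$ act on $\mathcal B_y$ and provide local trivializations of $\mathcal B_y\to q^{-1}(y)$. As the base is connected and simply connected, it suffices to prove the assertions for the fibre over $x$.

Let $F=\ker d_xq$ and $F_0=F\cap F^\omega$. The symplectic space $F/F_0$ has dimension $2r$, the rank of the Poisson structure at $p(x)$. Linear reduction maps the Lagrangian subspaces $\ell$ with $\ell\cap F_0=0$ onto the Lagrangian Grassmannian of
\[
 F_0^\omega/F_0=F/F_0\oplus F^\omega/F_0,
\]
and this map is a bundle with Euclidean spaces as fibres. Such an $\ell$ is complementary to $F$ exactly when its reduction is the graph of an anti-symplectic isomorphism $F^\omega/F_0\to F/F_0$. So the fibre over $x$ is homotopy equivalent to $\mathrm{Sp}(2r,\R)$. The linearized rotation fixes $F^\omega$ and turns one symplectic plane of $F/F_0$ once, so it generates the fundamental group.
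\end{proof}

Let $\sigma$ be a germ of a bisection at $y$. We call a path $h$ \textbf{closed} at $\sigma$ if $\Phi^h\sigma=\sigma$ near $y$. Families of germs, and of closed paths, are understood with a common neighbourhood of $y$.

\begin{lemma}\label{lem:paths}
\begin{enumerate}
\item For any two germs $\sigma$, $\sigma'$ of bisections at $y$ there is a path $h$ with $\Phi^h\sigma=\sigma'$.
\item Let $h$ and $h'$ be closed at $\sigma$, and suppose that the tangent spaces of $\Phi^h_t\sigma$ and $\Phi_t^{h'}\sigma$ at $y$ form homotopic based loops in $\mathcal B_y$. Then $h$ and $h'$ are joined by a piecewise smooth family of paths closed at $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A smooth map from an interval or a square to $\mathcal B_y$ lifts to a family of germs of bisections, and the lift may be prescribed on the boundary. Indeed, choose Darboux charts depending smoothly on the parameters in which the given subspace is the zero section. The Lagrangian germs tangent to it are the graphs of differentials of functions with vanishing $2$-jet at the origin, and these functions form a vector space.

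Next, let $\sigma_t$ be a family of germs. The field $\partial_t\sigma_t$ lies in $\ker dq$, and $\omega(\partial_t\sigma_t,\cdot)$ restricts to a closed $1$-form on the image of $\sigma_t$. Since $p\sigma_t$ is an open embedding and $\omega$ pairs $\ker dq$ non-degenerately with the tangent spaces of this image, there is a unique function $h_t$ near $p\sigma_t(y)$, vanishing at that point, with $X_{h_t}=\partial_t\sigma_t$ along $\sigma_t$. After cutting off, we obtain a path with $\Phi_t^h\sigma_0=\sigma_t$ near $y$. It depends smoothly on any further parameters.

Now (1) follows from the connectedness of $\mathcal B_y$. In (2), we obtain a smooth family of closed paths whose ends move $\sigma$ in the same way as $h$ and $h'$. If two paths move $\sigma$ in the same way, then so do their convex combinations. This completes the family.
\end{proof}

\subsection{The propagator of a closed path}

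If $h$ is closed at $\sigma$, then $\Phi^h$ fixes the tangent space of $\sigma$ at $y$, viewed as a point of $\mathcal L$. Hence $\widehat U^h$ acts on the fibre of $L_\hbar$ at this point by a number $\operatorname{hol}_\hbar(h)$.

\begin{proposition}\label{prop:loop}
Let $Q$ be an asymptotic representation of $\star$, and let $S$ be prequantizable for $\star$. Let $h$ be closed at $\sigma$, and put $m=p\sigma(y)$. Then there are $c\in\R$ and a unitary symbol $u$ on a neighbourhood $V$ of $m$ such that
\begin{equation}\label{eq:loop}
 U^h\approx\eu^{\im c/\hbar}Q(u)\ \text{ over }V,\qquad\operatorname{hol}_\hbar(h)=\eu^{\im c/\hbar}u_0(m)\ \text{ for all }\hbar.
\end{equation}
\end{proposition}

\begin{proof}
Let $h^s$ be a smooth family of paths closed at $\sigma$, and define $g$ by \eqref{eq:duhamel}. By \eqref{eq:classduh}, $\Phi^g_s\sigma=\sigma$ near $y$ for all $s$. So $X_{g_s}$ vanishes along $\sigma$, and $g_s=c_s+\lambda g'_s$ near $m$ with constants $c_s$. By Lemma~\ref{lem:prop}(3), $U^g\approx\eu^{\im c'/\hbar}Q(u')$ near $m$, where $c'=\int c_s\,ds$ and $u'_0=\exp(\im\int g'_{s,0}\,ds)$. By \eqref{eq:kostant}, $\operatorname{hol}_\hbar(g)=\eu^{\im c'/\hbar}u'_0(m)$. In view of Lemma~\ref{lem:prop}(4) and \eqref{eq:classduh}, the assertion for $h^0$ implies the assertion for $h^1$.

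By Lemmas~\ref{lem:By} and \ref{lem:paths}(2), it remains to treat the zero path, which is trivial, and one path inducing each multiple of the rotation loop. With $n$ as in \eqref{eq:osc} and $\mu\in\mathbb Z$, take $h_t=2\pi\mu(n+\lambda/2)$ near $m$. Proposition~\ref{prop:svn}(1) gives $U^h\approx(-1)^\mu$ near $m$. On the other hand, $n+\lambda/2=\frac12(\xi\star\xi+\zeta\star\zeta)$ vanishes at $m$ modulo $\lambda^2$, because $C_1$ is antisymmetric. So $\operatorname{hol}_\hbar(h)$ is the holonomy of $\nabla$ around a loop of Maslov index $\pm2\mu$ in a fibre of $\mathcal L$, which is also $(-1)^\mu$.
\end{proof}

\section{Strong Morita equivalence of quantizations}
\label{sec:main}

\subsection{The main theorem}

We recall from \cite{BW} that a \textbf{strong equivalence bimodule} between $^*$-algebras $\mathcal B$ and $\mathcal A$ over $\C[[\lambda]]$ is a bimodule $\mathcal E=\mathcal B\mathcal E=\mathcal E\mathcal A$ with compatible $\mathcal B$- and $\mathcal A$-valued inner products that are non-degenerate, full and completely positive. Complete positivity holds, in particular, if all Gram matrices are sums of hermitian squares.

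\begin{theorem}\label{thm:main}
Let $Q$ be a strict quantization of infinite order of $M$ in $C^*$-algebras $A_\hbar$, with star product $\star$. Let $S$ be a symplectic bimodule from $M$ to $N$ which is prequantizable for $\star$. Then $N$ has a strict quantization of infinite order $Q'$ in the algebras $A_\hbar\otimes\K$ with the following properties.
\begin{enumerate}
\item For every family $J$ of closed ideals of the $A_\hbar$, the zero sets for $Q$ and $Q'$ satisfy
\[
 p^{-1}\big(Z(J)\big)=q^{-1}\big(Z(J\otimes\K)\big).
\]
\item Suppose that $S$ is an equivalence bimodule, that $M$ and $N$ are compact, and that $Q$ is unital. Then, for small $\hbar$, the map $Q'_\hbar$ can be taken to be unital with values in $B_\hbar=P_\hbar(A_\hbar\otimes\K)P_\hbar$, where $P_\hbar$ is a full projection. In particular, the unital $C^*$-algebras $A_\hbar$ and $B_\hbar$ are strongly Morita equivalent.
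\item If $S$ is an equivalence bimodule and $\dim M=\dim N$, then $\FF(Q')$ and $\FF(Q)$ are strongly Morita equivalent $^*$-algebras over $\C[[\lambda]]$.
\end{enumerate}
\end{theorem}

We first construct $Q'$ when $\dim M=\dim N$.

\subsection{Gluing}

Choose a locally finite cover of $N$ by relatively compact open sets, with a bisection defined near the closure of each. By Lemma~\ref{lem:paths}(1), the intersection of two such closures is covered by finitely many open sets, on each of which a single path carries one bisection to the other. Passing to a sufficiently fine refinement, we obtain a countable, locally finite good cover $(V_i)$ by relatively compact sets, bisections $\sigma_i$ on $V_i$, and paths $h_{ij}$ with
\begin{equation}\label{eq:hij}
 \Phi^{h_{ij}}\sigma_j=\sigma_i\qquad\text{on }V_{ij}=V_i\cap V_j.
\end{equation}
We take $h_{ii}=0$, and we take $h_{ji}$ to be the reverse of $h_{ij}$.

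The Poisson embedding $\kappa_i=p\sigma_i$ pulls $\star$ and $Q$ back to a star product $\star_i$ and a quantization $Q_i$ of $V_i$. We identify $V_i$ with its image when speaking of relations over open subsets. A \textbf{transition} from $j$ to $i$ is an expression
\[
 W_{ij}=z\,Q_i(w)\,U^{h_{ij}},
\]
where $z=z(\hbar)$ has modulus one and $w$ is a unitary symbol on $V_{ij}$. By Lemma~\ref{lem:prop}(1), it makes sense over $V_{ij}$, its adjoint is a transition from $i$ to $j$, and
\begin{equation}\label{eq:tau}
 W_{ij}Q_j(f)\approx Q_i(\tau_{ij}f)W_{ij}
\end{equation}
for $f$ compactly supported in $V_{ij}$. Here $\tau_{ij}=\id+O(\lambda)$ is a real equivalence transformation from $\star_j$ to $\star_i$.

\begin{proposition}\label{prop:cocycle}
There are transitions with $W_{ii}=1$, $W_{ji}=W_{ij}^*$ and $W_{ij}W_{jk}\approx W_{ik}$ over $V_{ijk}$.
\end{proposition}

\begin{proof}
Lift $\sigma_i$ to $\mathcal L$ by its tangent spaces. Along this lift, $L_\hbar$ has curvature $-\im\sigma_i^*\eta$. Fix a primitive $\beta_i$ of $\sigma_i^*\eta$, and choose unit sections $s_i^\hbar$ along the lift with $\nabla s_i^\hbar=-\im\beta_is_i^\hbar$. By \eqref{eq:hij},
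\[
 \widehat U^{h_{ij}}s_j^\hbar=\theta^\hbar_{ij}\,s_i^\hbar
\]
for functions $\theta_{ij}^\hbar$ of modulus one on $V_{ij}$.

For two values $\hbar$, $\hbar'$, put $\nu=1/\hbar-1/\hbar'$. The bundle $L_\hbar\otimes L_{\hbar'}^{-1}$ has curvature $\im\nu\omega$, and \eqref{eq:kostant} induces on it the operator $-\nabla_{X_f}+\im\nu p^*f_0$, whose flow preserves the connection. The sections $s_i^\hbar/s_i^{\hbar'}$ are parallel. Therefore $\theta_{ij}^\hbar/\theta_{ij}^{\hbar'}$ is constant, and we can write
\[
 \theta_{ij}^\hbar(y)=z_{ij}(\hbar)\,\gamma_{ij}(y),\qquad|z_{ij}|=|\gamma_{ij}|=1.
\]
For $i<j$, choose a unitary symbol $w_{ij}$ with classical limit $\bar\gamma_{ij}$, and set $W_{ij}=\bar z_{ij}Q_i(w_{ij})U^{h_{ij}}$ and $W_{ji}=W_{ij}^*$.

Let $y\in V_{ijk}$. The concatenation of $h_{ki}$, $h_{jk}$ and $h_{ij}$ is closed at the germ of $\sigma_i$ at $y$, and its holonomy is $(\theta^\hbar_{ij}\theta^\hbar_{jk}\theta^\hbar_{ki})(y)$. By Proposition~\ref{prop:loop}, we have $W_{ij}W_{jk}W_{ki}\approx z\,Q_i(u)$ near $y$, for a scalar family $z$ and a unitary symbol $u$ satisfying $z(\hbar)u_0(y)=1$ for all $\hbar$. So $z$ is independent of $\hbar$ and can be absorbed into $u$. Since $Q$ is strict, these local symbols are unique, and they patch together. We conclude that
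\[
 W_{ij}W_{jk}W_{ki}\approx Q_i(u_{ijk})\quad\text{over }V_{ijk},\qquad u_{ijk}=1+O(\lambda),
\]
with unitary symbols $u_{ijk}$. Computing $W_{ij}W_{jk}W_{kl}$ in two ways, and using strictness again, we get
\[
 u_{ijk}\star_iu_{ikl}=\tau_{ij}(u_{jkl})\star_iu_{ijl}.
\]

Suppose that $u_{ijk}=1+\im\lambda^rc_{ijk}+O(\lambda^{r+1})$ with $r\ge1$. Then $(c_{ijk})$ is an alternating \v Cech cocycle of smooth real functions, so $c_{ijk}=b_{ij}+b_{jk}+b_{ki}$ with $b_{ji}=-b_{ij}$. Multiplying $w_{ij}$, $i<j$, by the star exponential of $-\im\lambda^rb_{ij}$ achieves $u_{ijk}=1+O(\lambda^{r+1})$. The corrections converge $\lambda$-adically. Their effect on $u_{ijk}$ is computed from \eqref{eq:tau} within the star product algebras, so in the limit $u_{ijk}=1$.
\end{proof}

Fix such transitions. By \eqref{eq:tau} and strictness, $\tau_{ij}\tau_{jk}=\tau_{ik}$. For a partition of unity $(\rho_j)$ subordinate to the cover, define $\tau_i$ on $V_i$ by $\tau_i^{-1}=\sum_j\rho_j\tau_{ji}$. Then $\tau_{ij}\tau_j=\tau_i$, so there is a unique hermitian star product $\star'$ on $N$ for which each $\tau_i$ is an equivalence from $\star'$ to $\star_i$.

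Choose symbols $\chi_i$ with compact support in $V_i$ and $\sum\bar\chi_i\star'\chi_i=1$. They are obtained from a quadratic partition of unity $(\psi_i)$ by multiplying on the right by the $\star'$-inverse square root of $\sum\psi_i\star'\psi_i$. For a compactly supported symbol $g$ on $N$, define the finite matrix
\begin{equation}\label{eq:Qprime}
 Q'(g)=\Big(W_{ij}\,Q_j\big(\tau_j(\chi_i\star'g\star'\bar\chi_j)\big)\Big)_{i,j}\in A_\hbar\otimes\K.
\end{equation}
Over $V_k$, define the column $v_k=\big(W_{ik}Q_k(\tau_k\chi_i)\big)_i$.

\begin{lemma}\label{lem:Qprime}
Formula \eqref{eq:Qprime} defines an asymptotic representation of $\star'$. Moreover,
\begin{equation}\label{eq:v}
 v_k^*v_k\approx1,\quad Q'(g)v_k\approx v_kQ_k(\tau_kg)\quad\text{over }V_k,\qquad v_lW_{lk}\approx v_k\quad\text{over }V_{kl},
\end{equation}
and, if $g$ has compact support in $V_k$, then
\begin{equation}\label{eq:local}
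 Q'(g)\approx v_k\,Q_k(\tau_kg)\,v_k^*.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, the $(i,k)$ entry of $Q'(g)Q'(g')$ is, up to negligible terms,
\[
 \sum_jW_{ij}W_{jk}\,Q_k\big(\tau_k(\chi_i\star'g\star'\bar\chi_j\star'\chi_j\star'g'\star'\bar\chi_k)\big).
\]
The $j$-th symbol has compact support in $V_{ijk}$, so we may replace $W_{ij}W_{jk}$ by $W_{ik}$. Summing over $j$ then gives the entry of $Q'(g\star'g')$. The relations \eqref{eq:v} and \eqref{eq:local} follow from the same two steps, and $Q'(g)^*\approx Q'(\bar g)$ follows from $W_{ij}^*=W_{ji}$. Lemma~\ref{lem:sum}, applied to each entry, provides continuous linear representatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Suppose first that $\dim M=\dim N$. For $g\in C_c^\infty(V_k)$, \eqref{eq:v} and \eqref{eq:local} show that the norm of $Q'(g)$ modulo $J_\hbar\otimes\K$ and the norm of $Q_k(g)$ modulo $J_\hbar$ differ by $o(1)$. Thus
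\[
 Z(J\otimes\K)\cap V_k=\sigma_k^{-1}\big(p^{-1}Z(J)\big).
\]
The set $p^{-1}Z(J)$ is invariant under all $\Phi^h$, so it is a union of fibres of $q$. This gives (1).

In general, $\dim M+\dim N=\dim S$ is even. If $\dim N=\dim M+2m$ with $m>0$, we apply the preceding case to $Q\otimes\Op$ and the bimodule $S\times\R^{2m}$ from $M\times\R^{2m}$ to $N$. If $\dim M=\dim N+2m$, we apply it to $Q$ and the bimodule $S\times\overline{\R^{2m}}$ from $M$ to $N\times\R^{2m}$, the bar denoting the opposite symplectic form, and then use Proposition~\ref{prop:svn}(2) $m$ times. Both bimodules are prequantizable, with $\eta$ pulled back from $S$. Property (1) follows from the description of the zero sets in Example~\ref{ex:stab} and Proposition~\ref{prop:svn}.

If $J_\hbar=0$ for infinitely many $\hbar$, then $Z(J)=M$, so $Z(J\otimes\K)=N$ by (1). Hence $Q'$ is strict.

In the situation of (2), $Q'(1)$ is hermitian and $Q'(1)^2\approx Q'(1)$. Functional calculus gives projections $P_\hbar\approx Q'(1)$, and $PQ'(g)P\approx Q'(g)$. We replace $Q'(g)$ by $PQ'(g)P+g(y_0)\,(P-PQ'(1)P)$ for a fixed $y_0\in N$, which makes it unital. Let $J_\hbar\otimes\K$ be the closed ideal generated by $P_\hbar$. Its zero set is empty. Since $p$ is surjective, (1) shows that $Z(J)$ is empty too, that is, $\|1+J_\hbar\|\to0$. So $J_\hbar=A_\hbar$ for small $\hbar$, which means that $P_\hbar$ is full.
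\end{proof}

\subsection{The equivalence bimodule}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We work modulo negligible families. Let $\EE$ be the span of the columns $v_kQ_k(f)T$, where $f$ has compact support in $V_k$ and $T\in\FF(Q)$. It is a right $\FF(Q)$-module of finite columns with entries in $\FF(Q)$. We claim that it is a strong equivalence bimodule for the inner products $x^*x'$ and $x\,x'^*$.

The first inner product has Gram matrices that are sums of hermitian squares over $\FF(Q)$, one for each row. Since $p$ is surjective, every point of $M$ is carried by some $\varphi^h$ into some $\kappa_k(V_k)$. For $\chi$ supported near that point, $\epsilon=v_kU^hQ(\chi)$ lies in $\EE$, and $\epsilon^*\epsilon=Q(\bar\chi\star\chi)$. Given a compact subset of $M$, we can therefore find finitely many $\epsilon_j\in\EE$ with
\begin{equation}\label{eq:frame}
 \sum\nolimits_j\epsilon_j^*\epsilon_j=Q(f),\qquad f=1\text{ near this compact set}.
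\end{equation}
These elements are local units, so $\EE^*\EE=\FF(Q)$. It also follows that $x\,x'^*=\sum_j(x\epsilon_j^*)(x'\epsilon_j^*)^*$ for $x$, $x'$ in a given finite subset of $\EE$. So the Gram matrices of the second inner product are sums of hermitian squares over $\EE\EE^*$. Both inner products are non-degenerate by the $C^*$-identity, and they are compatible because they are given by matrix multiplication. It remains to prove that
\begin{equation}\label{eq:full}
 \EE\EE^*=\FF(Q').
\end{equation}

For a path $g$ on $N$, let $U'^g$ be its propagator for $Q'$ and $\psi^g$ its flow on $N$. Let $\Psi^g$ be the flow of $-q^*g_0$ on $S$, where $g_0$ is the classical limit. It covers $\psi^g$, preserves $p$, and commutes with all $\Phi^h$. Write $\Lambda_k$ for the image of $\sigma_k$. We claim that, if $y\in V_l$ and $\psi^g(y)\in V_k$, then there are a path $h'$ on $M$, scalars $z$ of modulus one and a unitary symbol $w$ such that
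\begin{equation}\label{eq:transport}
 U'^gv_l\approx z\,v_kU^{h'}Q_l(w),\qquad\Psi^g\Phi^{h'}\sigma_l=\sigma_k\psi^g\qquad\text{near }y.
\end{equation}
Suppose first that $k=l$ and that $g$ is supported in $V_k$, and take $h'=(\tau_kg)\circ\kappa_k^{-1}$. By \eqref{eq:v}, $v_kU_t^{h'}Q_k(f)$ solves the equation defining $U'^g_t$ up to negligible terms, which gives the first relation with $z=w=1$. The flow $\Psi_t^g\Phi_t^{h'}$ is generated by $p^*h'_0-q^*g_0$. This function vanishes on $\Lambda_k$, so the flow preserves $\Lambda_k$, which gives the second relation. In general, subdivide $[0,1]$ so that the trajectory of $y$ stays in a single $V_i$ on each subinterval. By Lemma~\ref{lem:prop}(2) the special case applies to each piece, and we pass from one index to the next by $v_j\approx v_iW_{ij}$ and \eqref{eq:hij}. This proves the claim.

By \eqref{eq:transport}, the propagators $U'^g$ preserve $\EE$. By \eqref{eq:local}, the range of $Q'$ lies in $\EE\EE^*$. Hence $\FF(Q')\subseteq\EE\EE^*$.

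Conversely, $\EE\EE^*$ is spanned by scalar multiples of elements $T=v_kU^hQ_l(f)v_l^*$, where $\varphi^h\kappa_l(\supp f)\subset\kappa_k(V_k)$. By a partition of unity, it is enough to treat $f$ supported near a given point $y\in V_l$ with $\varphi^h\kappa_l(y)=\kappa_k(y')$. The points $\Phi^h\sigma_l(y)$ and $\sigma_k(y')$ lie in the same fibre of $p$. Since $S$ is an equivalence bimodule, Lemma~\ref{lem:paths}(1) applies with $M$ and $N$ exchanged. It gives a path $g$ on $N$ such that $\Psi^g$ carries the germ of $\Phi^h(\Lambda_l)$ at the first point to the germ of $\Lambda_k$ at the second. Thus $\Psi^g\Phi^h\sigma_l=\sigma_k\psi^g$ near $y$. Comparing with \eqref{eq:transport}, we get $\Phi^h\sigma_l=\Phi^{h'}\sigma_l$ near $y$. So $h$ followed by the reverse of $h'$ is closed at $\sigma_l$, and Proposition~\ref{prop:loop} gives $U^h\approx\eu^{\im c/\hbar}U^{h'}Q_l(u)$ near $y$. By \eqref{eq:transport} and \eqref{eq:local},
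\[
 T=\bar z\,\eu^{\im c/\hbar}\,U'^g\,Q'\big(\tau_l^{-1}(\bar w\star_lu\star_lf)\big)\in\FF(Q').
\]
This proves \eqref{eq:full}. Finally, $\FF(Q')\EE=\EE\EE^*\EE=\EE\FF(Q)=\EE$.
\end{proof}

By the algebraic Rieffel induction of \cite{BW}, it follows that $\FF(Q)$ and $\FF(Q')$ have equivalent categories of strongly non-degenerate $^*$-representations on pre-Hilbert modules.

\section{Applications}
\label{sec:appl}

\subsection{Morita invariance of quantizability}

In an equivalence bimodule, each fibre of $q$ is a principal bundle over a symplectic leaf of $M$, with a Lie group as structure group \cite{Xu91}. If the leaf has trivial $\pi_2$, then the fibre is $2$-connected, and Remark~\ref{rem:preq} applies.

\begin{corollary}
Let $M$ and $N$ be Poisson manifolds whose symplectic leaves have trivial $\pi_2$, and let $(S,\omega)$ be an equivalence bimodule with $[\omega]/2\pi\hbar$ integral for all $\hbar$. Then $M$ has a strict quantization of infinite order if and only if $N$ does. The same families of strong Morita equivalence classes of $C^*$-algebras occur for both.
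\end{corollary}

\begin{example}[The plane and the sphere]
The product $\R^2\times\overline{S^2}$ is an equivalence bimodule between $\R^2$ and a sphere of area $A$. It is prequantizable exactly when $A/2\pi\hbar$ is constant modulo $\mathbb Z$. The Weyl quantization of the plane exists along every sequence of values of $\hbar$. By Hawkins' theorem \cite{Ha}, on the other hand, a strict quantization of infinite order of the sphere forces $A/2\pi\hbar$ to converge modulo $\mathbb Z$. So Theorem~\ref{thm:main} is false without an integrality condition.
\end{example}

\subsection{Hamiltonian quotients}

Let $K$ be a connected, simply connected Lie group with Lie algebra $\mathfrak k$. Fourier transformation and the exponential map define maps
\[
 Q_\hbar(f)=\int_{\mathfrak k}\hat f(x)\,\chi(\hbar x)\,\delta_{\exp\hbar x}\,dx\in C^*(K),\qquad f\in C_c^\infty(\mathfrak k^*),
\]
where $\hat f$ now denotes the Fourier transform and $\chi$ is an even cut-off function equal to $1$ near $0$. They satisfy $\|Q_\hbar(f)\|\to\|f\|_\infty$ \cite{Ri90,LR}. Taylor expansion of the Baker--Campbell--Hausdorff product expands $Q(f)Q(g)$ to all orders in the $L^1$-norm, with the Baker--Campbell--Hausdorff star product as result. So $Q$ is a strict quantization of infinite order of $\mathfrak k^*$.

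\begin{corollary}\label{cor:red}
Let $K$ act freely and properly on a symplectic manifold $(S,\omega)$, with an equivariant momentum map, and suppose that $[\omega]/2\pi\hbar$ is integral for all $\hbar$. Then the Poisson manifold $S/K$ has a strict quantization of infinite order in $C^*(K)\otimes\K$.
\end{corollary}

\begin{proof}
The momentum map, with the appropriate sign, and the quotient map make $\overline S$ a symplectic bimodule from $\mathfrak k^*$ to $S/K$. The fibres of the quotient map are copies of $K$, hence $2$-connected. Apply Remark~\ref{rem:preq} and Theorem~\ref{thm:main}.
\end{proof}

Neither $K$ nor $S/K$ needs to be compact. A different approach to Poisson structures of this type, through Toeplitz operators on groupoids, is developed in \cite{CLM}.

\begin{example}[Slodowy slices]
Let $N\subseteq\mathfrak k^*$ be a Poisson transversal, that is, a submanifold meeting the coadjoint orbits transversally and symplectically. Then $K\times N\subseteq T^*K$ is an exact symplectic manifold with quotient $N$. By Corollary~\ref{cor:red}, $N$ has a strict quantization of infinite order along every sequence of values of $\hbar$. This applies to the transverse Poisson structure of any coadjoint orbit, and in particular to real Slodowy slices, whose brackets are those of the classical finite $W$-algebras.
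\end{example}

\subsection{Gauge transformations}

Let $(M,\pi)$ have a Hausdorff, source-simply-connected symplectic groupoid $G$, regarded as an equivalence bimodule from $M$ to itself. For a closed real $2$-form $B$ such that $1+B\pi$ is invertible, $\pi_B=\pi(1+B\pi)^{-1}$ is again a Poisson structure. Morita equivalence of formal star products is governed by gauge transformations of this kind in which $B$ is of order $\lambda$ and satisfies an integrality condition \cite{BDW}. The next result allows $B$ to be of order one.

\begin{corollary}
Let $Q$ be a strict quantization of infinite order of $(M,\pi)$ for whose star product $G$ is prequantizable, and suppose that $[B]/2\pi\hbar$ is integral for all $\hbar$. Then $(M,\pi_B)$ has a strict quantization of infinite order $Q'$ such that $\FF(Q')$ is strongly Morita equivalent to $\FF(Q)$. If $M$ is compact and $Q$ is unital, then for small $\hbar$ one can take $Q'$ to be unital, with values in $C^*$-algebras strongly Morita equivalent to those of $Q$.
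\end{corollary}

\begin{proof}
By \cite{BR}, adding $\pm q^*B$ to the symplectic form of $G$, with the sign dictated by the conventions, gives an equivalence bimodule between $(M,\pi)$ and $(M,\pi_B)$. The fields $X_f$ are unchanged, since they are tangent to the fibres of $q$. The class $c_1$ changes by an even class, since its reduction modulo $2$ is $w_2(G)$. So \eqref{eq:integral} holds with the same $\eta$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
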